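\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\sub}{\subseteq}
\newcommand{\forces}{\Vdash}
\newcommand{\set}[2]{\left\{#1 \colon #2\right\}}
\newcommand{\seq}[2]{\langle #1 \colon #2\rangle}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\covm}{\operatorname{cov}(\mathcal M)}
\newcommand{\gch}{\ensuremath{\mathsf{GCH}}}
\newcommand{\bspec}{\mathfrak{sp}(\mathrm{Borel})}
\newcommand{\cspec}{\mathfrak{sp}(\mathrm{closed})}

\begin{document}

\title{Partitioning the real line by slicing the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

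\begin{abstract}
Which sets of cardinals can occur as the set of sizes of partitions of $\R$ into closed sets, or into Borel sets?

Brian proved that a wide range of sets can be realized by ccc forcing. We give a short proof of his theorem. An ordinary finite support iteration adds one partition of the plane, whose vertical slices have all the prescribed sizes, and an elementary submodel rules out the other sizes.

We also show that the theorem needs no bound on the number of prescribed cardinals.
\end{abstract}

\maketitle

\section{Introduction}

The real line can always be partitioned into $\aleph_1$ Borel sets, by a theorem of Hausdorff \cite{Hausdorff}, and it can never be partitioned into $\aleph_0$ closed sets, by a theorem of Sierpi\'nski \cite{Sierpinski}. (The members of a partition are nonempty.) To record which sizes are possible, Brian \cite{Brian} introduced two spectra:
\begin{align*}
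\bspec &= \set{\lambda>\aleph_0}{\R \text{ has a partition into } \lambda \text{ Borel sets}},\\
\cspec &= \set{\lambda\geq 2}{\R \text{ has a partition into } \lambda \text{ closed sets}}.
\end{align*}
He showed that forcing can control them almost at will. For instance, one may decide freely, for each $n\geq 2$, whether $\aleph_n$ belongs to both spectra or to neither. The purpose of this paper is to give a short proof of his main theorem, which is stated below as Theorem~\ref{thm:main}.

Given a suitable set $C$ of cardinals, one must add a partition of each size in $C$ and avoid partitions of all other sizes. In \cite{Brian} this is done with a specially designed variant of an iteration. Permutations of an initial set of Cohen reals are extended by induction to automorphisms of that poset, and unwanted sizes are excluded by a $\Delta$-system and isomorphism-of-names argument. A separate topological theorem converts the resulting partitions of $2^\omega$ into $F_\sigma$ sets to partitions of $\R$ into closed sets.

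The proof here differs in three ways. First, we add a single partition of $\R^2$, one closed set at a time, and obtain the required partitions of $\R$ by restricting it to vertical lines. Second, the iteration is an ordinary one, defined in a Cohen extension from a \emph{set} of points. Reindexing the Cohen reals changes neither this set nor the model, so it does not change the iteration, and there are no automorphisms to construct. Third, we show that a Borel cover of an unwanted size has a smaller subcover. This takes one elementary submodel and one permutation, with no $\Delta$-systems and no counting of isomorphism types.

Several ingredients come from earlier work. Completing a partition by iteratively adding generic closed sets is an idea of Miller \cite{Miller80}. Starting from many Cohen singletons is due to Brian and Miller \cite{BM}, and permuting those singletons within blocks of the prescribed sizes is due to Brian \cite{Brian}. The passage to subcovers is modeled on Miller's theorem \cite{Miller89} that, consistently, every cover of $\R$ by $\aleph_2$ Borel sets has a subcover of size $\aleph_1$; see also Blass \cite{Blass}. Reading names by Borel functions, and reflecting to countably closed submodels, are standard techniques.

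Brian's theorem assumes $|C|<\min(C)$. Fischer and Schembecker \cite{FS} removed this assumption when $\aleph_1\in C$, through a detailed analysis of complete subforcings, and they left open the case of a larger regular minimum. More recently, Schembecker \cite{Schembecker} gave an abstract form of the isomorphism-of-names argument, and used it to put $\aleph_\omega$ into both spectra and $\aleph_{\omega+1}$ into neither, assuming a failure of the singular cardinals hypothesis. For partitions, his argument relies on the subforcings of \cite{FS}. Our proof uses nothing from these papers. In Section~\ref{sec:large}, which is not needed for Brian's theorem, we adapt it to remove the bound on $|C|$ for every regular value of $\min(C)$.

\section{Two lemmas about closed sets}

We use the basic theory of finite support iterations and of Borel codes, as in \cite{Jech}. Coded sets and functions are reinterpreted in each model, and inclusion and disjointness of coded Borel sets are absolute.

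Recall that $\covm$ is the least number of nowhere dense sets needed to cover $\R$, and that any nonempty Polish space without isolated points gives the same number. The first lemma is Sierpi\'nski's argument.

\begin{lemma}\label{lem:small}
Every member of $\cspec$ is at least $\covm$.
\end{lemma}
\begin{proof}
Let $\mathcal P$ be a partition of $\R$ into at least two closed sets, and let $Z$ be the union of their boundaries. Then $Z$ is nonempty because $\R$ is connected, and $Z$ is closed because its complement is the union of their interiors. Suppose $F\in\mathcal P$ and an open interval $W$ meets $F\cap Z$. Then $W\not\sub F$, so $W$ meets another $F'\in\mathcal P$. Being connected, $W$ contains a boundary point of $F'$, and this point lies in $Z\setminus F$. Thus the sets $F\cap Z$ are nowhere dense in $Z$. They cover $Z$, so $Z$ has no isolated points and $|\mathcal P|\geq\covm$.
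\end{proof}

Next we describe a poset that adds one closed set. It is a version of the one in \cite{Miller80,BM}. Let $\seq{U_n}{n<\omega}$ list the open discs in $\R^2$ with rational center and radius, and for $z\in 2^\omega$ put
$$K(z)=\R^2\setminus\bigcup\set{U_n}{z(n)=1}.$$
Given $Y\sub\R^2$, let $\TT(Y)$ consist of the pairs $(u,b)$ such that
\begin{itemize}
\item[$\circ$] $u$ is a finite partial function from $\omega$ to $2$,
\item[$\circ$] $b$ is a finite subset of $Y$, and $b\cap U_n=\emptyset$ whenever $u(n)=1$.
\end{itemize}
A condition is extended by enlarging $u$ and $b$. Conditions with the same $u$ are compatible, so $\TT(Y)$ is ccc. The first coordinates of a generic filter have as their union a member of $2^\omega$, the \emph{generic real}.

\begin{lemma}\label{lem:step}
Let $H$ be a $\TT(Y)$-generic filter with generic real $z$.
\begin{enumerate}
\item A condition $(u,b)$ is in $H$ if and only if $u\sub z$ and $b\sub K(z)$.
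\item If $F$ is a closed set coded in the ground model and $F\cap Y=\emptyset$, then $F\cap K(z)=\emptyset$ in the extension.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), the forward direction holds because $H$ is a filter. Conversely, suppose $u\sub z$ and $b\sub K(z)$. Then $(u\cup u',b\cup b')$ is a condition for every $(u',b')\in H$, so $(u,b)\in H$ by genericity.

For (2), fix $m<\omega$ and a condition $(u,b)$. The compact set $F\cap[-m,m]^2$ misses $b$, so it is covered by finitely many discs $U_n$ with $U_n\cap b=\emptyset$ and $n\notin\operatorname{dom}(u)$. Setting $u(n)=1$ for these $n$ gives an extension forcing that $K(z)$ misses $F\cap[-m,m]^2$.
\end{proof}

\section{Forcing a prescribed spectrum}\label{sec:main}

\begin{theorem}[Brian \cite{Brian}]\label{thm:main}
Suppose $C$ is a set of uncountable cardinals with the following properties:
\begin{itemize}
\item[$\circ$] $\min(C)$ is regular,
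\item[$\circ$] $|C|<\min(C)$,
\item[$\circ$] $\max(C)$ exists and has uncountable cofinality,
\item[$\circ$] every singular limit of members of $C$ is in $C$, and
\item[$\circ$] $\mu^+\in C$ whenever $\mu\in C$ and $\cf(\mu)=\omega$.
\end{itemize}
If \gch\ holds up to $\max(C)$, then some ccc poset forces that $\cspec=C$, and that $\lambda\notin\bspec$ whenever $\min(C)<\lambda\notin C$.
\end{theorem}

The 2021 preprint of \cite{Brian} imposes the last condition on all singular $\mu\in C$. We use the weaker hypothesis, as quoted in \cite{Brian2,FS}. Before giving the proof, we note the consequence for the Borel spectrum.

\begin{corollary}[Brian \cite{Brian}]\label{cor:Borel}
If in addition $\aleph_1\in C$, then some ccc poset forces $\bspec=\cspec=C$.
\end{corollary}
\begin{proof}
In the model of Theorem~\ref{thm:main}, $C=\cspec\sub\bspec$, and every uncountable cardinal outside $C$ is larger than $\min(C)$.
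\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\kappa=\min(C)$. For $\mu\in C$ let $I_\mu=\{\mu\}\times\mu$, and put
$$I=C\cup\bigcup_{\mu\in C}I_\mu,\qquad J=\kappa\cup I.$$
These are disjoint unions. Our poset will add a sequence $z=\seq{z_j}{j\in J}$ of members of $2^\omega$. We view $2^\omega$ as the Cantor set in $\R$.

First force with the poset $\CC$ that adds Cohen reals $\seq{z_i}{i\in I}$, and let
$$X=\set{(z_\mu,z_i)}{\mu\in C \text{ and } i\in I_\mu}\sub\R^2.$$
In the Cohen extension, let $\seq{\Q_\alpha}{\alpha\leq\kappa}$ be the finite support iteration that forces at stage $\alpha<\kappa$ with $\TT(Y_\alpha)$, where
$$Y_\alpha=\R^2\setminus\Big(X\cup\bigcup_{\beta<\alpha}K(z_\beta)\Big)$$
is computed at that stage, and $z_\beta$ is the generic real added at stage $\beta$. We form the iteration without arbitrary choices, say by using all names of least rank in each class of equivalent names for conditions. Thus $\Q_\kappa$ is definable in the Cohen extension from $X$ and $\kappa$.

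Let $\PP_\alpha=\CC*\dot\Q_\alpha$ and $\PP=\PP_\kappa$. Then $\PP$ is ccc, and every real of $V^\PP$ lies in $V^{\PP_\alpha}$ for some $\alpha<\kappa$.

\begin{lemma}\label{lem:partition}
In $V^\PP$, $C\sub\cspec$ and $\min(\cspec)=\kappa$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:step}(2), $K(z_\alpha)$ misses every point of $X$ and every $K(z_\beta)$ with $\beta<\alpha$. We claim that $X$ and the sets $K(z_\alpha)$ cover the plane. Let $p\in\PP$ and let $\dot y$ name a point of $\R^2$. Choose $\alpha<\kappa$ such that $p\in\PP_\alpha$ and $\dot y$ is equivalent to a $\PP_\alpha$-name. Extending $p$ in $\PP_\alpha$, we may assume it decides whether $\dot y\in Y_\alpha$. If it forces $\dot y\notin Y_\alpha$, then $\dot y$ is already covered. Otherwise we extend $p$ by putting $(\emptyset,\{\dot y\})$ at coordinate $\alpha$, which forces $\dot y\in K(z_\alpha)$. This proves the claim.

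For $\mu\in C$, the line $\{z_\mu\}\times\R$ contains exactly $\mu$ points of $X$. Their singletons, together with the nonempty traces of the $K(z_\alpha)$, partition this line into closed sets. As $\kappa\leq\mu$, this partition has size $\mu$.

Finally, by finite supports, $\seq{z_{\alpha+n}(0)}{n<\omega}$ is a Cohen real over $V^{\PP_\alpha}$ for each $\alpha<\kappa$. Since $\kappa$ is regular, any fewer than $\kappa$ closed nowhere dense sets are coded in a single $V^{\PP_\alpha}$. Hence $\covm\geq\kappa$, and Lemma~\ref{lem:small} applies.
\end{proof}

To exclude the other cardinals, we need two facts about $z$. In the first, ``real'' includes anything with a standard code in $2^\omega$, such as a truth value, a Borel code, or a condition in some $\TT(Y)$.

\begin{lemma}\label{lem:read}
For every $\PP$-name $\dot x$ for a real, there are $s\in J^\omega$ and a Borel function $f$ on $(2^\omega)^\omega$, both in $V$, such that $\forces\dot x=f(\dot z\circ s)$.
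\end{lemma}
\begin{proof}
Call such a name \emph{readable}. Applying a ground model Borel function to countably many readable names gives a readable name, since we can interleave their sequences $s$.

We show by induction on $\alpha\leq\kappa$ that all $\PP_\alpha$-names for reals are readable. It is enough to find a dense set of $p\in\PP_\alpha$ for which the truth value of ``$p\in\dot G$'' is readable, where $\dot G$ names the generic filter. Indeed, by the ccc, each bit of a real is decided by a countable maximal antichain of such conditions. For $\PP_0=\CC$, every condition works. At a limit $\alpha$, the dense set $\bigcup_{\beta<\alpha}\PP_\beta$ works by induction. For $\PP_{\alpha+1}$, Lemma~\ref{lem:step}(1) shows that $(p,(\dot u,\dot b))$ is in the generic filter if and only if
$$p\in\dot G,\qquad \dot u\sub\dot z_\alpha,\qquad\text{and}\qquad \dot b\sub K(\dot z_\alpha).$$
This is a Borel statement about $\dot z_\alpha$ and three $\PP_\alpha$-names for reals, so its truth value is readable.
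\end{proof}

\begin{lemma}\label{lem:symmetry}
Let $\pi\in V$ be a permutation of $J$ that fixes $\kappa\cup C$ pointwise and maps each $I_\mu$ onto itself. Let $\varphi$ be a formula with parameters in $V$. If $\forces\varphi(\dot z)$, then $\forces\varphi(\dot z\circ\pi)$.
\end{lemma}
\begin{proof}
Let $g*H$ be $\PP$-generic, with sequence $z$. The reals $\seq{z_{\pi(i)}}{i\in I}$ come from a $\CC$-generic filter $g'$ with $V[g']=V[g]$, and they determine the same set $X$. So $g$ and $g'$ determine the same iteration $\Q_\kappa$. Therefore $g'*H$ is also $\PP$-generic. It gives the same extension as $g*H$, and its sequence is $z\circ\pi$. Hence $\varphi(z\circ\pi)$ holds in that extension.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $\nu<\lambda$ be cardinals such that $\kappa\leq\nu=\nu^{\aleph_0}$ in $V$ and $C\cap(\nu,\lambda]=\emptyset$. Then in $V^\PP$, every cover of $\R$ by $\lambda$ Borel sets has a subcover of size at most $\nu$.
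\end{lemma}
\begin{proof}
By the maximal principle, it suffices to consider names $\seq{\dot B_\xi}{\xi<\lambda}$ that every condition forces to be a cover of $\R$ by Borel sets. Using Lemma~\ref{lem:read}, fix $f_\xi$ and $s_\xi$ such that $f_\xi(\dot z\circ s_\xi)$ is forced to be a code for $\dot B_\xi$. Let $D=\bigcup_{\xi<\lambda}\ran(s_\xi)$, so that $|D|\leq\lambda$.

For a sufficiently large regular $\chi$, take $N\prec H(\chi)$ containing all the objects just mentioned, as well as $C$ and $\PP$, with
$$\nu\sub N,\qquad |N|=\nu,\qquad N^\omega\sub N.$$
Then $N$ contains all Borel codes of $V$, and it includes $\kappa$, $C$, and each $I_\mu$ with $\mu\leq\nu$. We show that the $\dot B_\xi$ with $\xi\in N$ are forced to cover $\R$. By Lemma~\ref{lem:read}, it suffices to cover a point named by $f(\dot z\circ s)$.

Each $i\in\ran(s)\setminus N$ belongs to some $I_\mu$ with $\mu>\nu$, and hence $\mu>\lambda$. The set $I_\mu\setminus D$ is then an uncountable member of $N$, so uncountably many of its elements are in $N$. We may therefore assign to these $i$ distinct partners
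$$i'\in (N\cap I_\mu)\setminus(D\cup\ran(s)).$$
Let $\pi$ exchange each $i$ with $i'$ and fix the rest of $J$. Then $\pi$ fixes $N\cap D$ pointwise. Also $t=\pi\circ s$ takes its values in $N$, so $t\in N$.

By the ccc, there is a countable $A\sub\lambda$ such that
\begin{equation}\label{eq:t}
\forces\ f(\dot z\circ t)\text{ is in the set coded by }f_\xi(\dot z\circ s_\xi)\text{ for some }\xi\in A.
\end{equation}
By elementarity we may take $A\in N$, and then $A\sub N$. For $\xi\in A$ we have $\ran(s_\xi)\sub N\cap D$, so $\pi\circ s_\xi=s_\xi$. Moreover $\pi\circ t=s$. Replacing $\dot z$ with $\dot z\circ\pi$ in \eqref{eq:t}, as Lemma~\ref{lem:symmetry} permits, gives
\begin{equation}\label{eq:s}
\forces\ f(\dot z\circ s)\text{ is in the set coded by }f_\xi(\dot z\circ s_\xi)\text{ for some }\xi\in A.
\end{equation}
In other words, $\forces f(\dot z\circ s)\in\bigcup_{\xi\in A}\dot B_\xi$, as required.
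\end{proof}

Now let $\lambda\notin C$ be a cardinal above $\kappa$, and put $\nu=\sup(C\cap\lambda)$. Then $\nu\in C$: otherwise $\cf(\nu)\leq|C|<\nu$, making $\nu$ a singular limit of members of $C$. In particular $\nu<\lambda$. If $\cf(\nu)=\omega$, then $\nu^+\in C$, so $\nu^+\in C\cap\lambda$, contrary to the definition of $\nu$. Thus $\cf(\nu)>\omega$, and $\nu^{\aleph_0}=\nu$ by \gch. A partition has no proper subcover, so Lemma~\ref{lem:cover} shows that $\lambda\notin\bspec$ in $V^\PP$. In particular $\lambda\notin\cspec$. Together with Lemma~\ref{lem:partition}, this proves the theorem.
\end{proof}

\section{The size of $C$ does not matter}\label{sec:large}

The bound on $|C|$ was used to arrange $C\sub N$ with $|N|<\lambda$. Without it, we must also move indices from one $I_\mu$ to another of a different size. The idea of doing so, after adding $\max(C)$ spare blocks of indices, comes from Shelah and Spinas \cite{ShSp} and was applied to partitions in \cite{FS}. We justify such moves by a collapse, which makes all the blocks the same size.

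\begin{theorem}\label{thm:large}
Theorem~\ref{thm:main} and Corollary~\ref{cor:Borel} hold without the hypothesis $|C|<\min(C)$.
\end{theorem}
\begin{proof}
Let $\kappa=\min(C)$ and $\theta=\max(C)$. Define $\PP$ as before, replacing $C$ by the set of ordinals $E=C\cup\set{\theta+\xi}{\xi<\theta}$, with $I_e=\{e\}\times e$ for $e\in E$. Call $\{e\}\cup I_e$ the \emph{block} with \emph{head} $e$. Lemmas~\ref{lem:partition} and~\ref{lem:read} hold with the same proofs, and the latter shows that $\mathfrak c\leq\theta^{\aleph_0}=\theta$ in $V^\PP$. So it remains to exclude from $\bspec$ each $\lambda\notin C$ with $\kappa<\lambda<\theta$. Note that the proof of Lemma~\ref{lem:symmetry} works for any permutation that fixes $\kappa$ pointwise, maps blocks onto blocks, and maps heads to heads.

Let $V'$ be an extension of $V$ by the countably closed collapse of $\theta$ to $\aleph_1$, and let $\PP'_\alpha$ be constructed in $V'$ from the same $E$ and the same ordinal $\kappa$. We claim that $\PP_\alpha$ is dense in $\PP'_\alpha$, up to equivalence of names, and that the two extensions have the same reals. The second assertion follows from the first. For $\PP'_\alpha$ is ccc in $V'$, so each name for a real is equivalent to a countable nice $\PP_\alpha$-name, and this lies in $V$. The first assertion is proved by induction. It is clear for $\alpha=0$, and it passes through limits by finite supports. If it holds at $\alpha$, then the two extensions have the same poset $\TT(Y_\alpha)$, and every name for a member of this poset is equivalent to one in $V$. So it holds at $\alpha+1$. It follows from the claim that each of \eqref{eq:t} and \eqref{eq:s} holds for $\PP$ in $V$ if and only if it holds for $\PP'_\kappa$ in $V'$.

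Now follow the proof of Lemma~\ref{lem:cover}. As before, $\nu=\sup(C\cap\lambda)$ has uncountable cofinality. If $\nu<\lambda$, choose $N$ as in that proof. If $\nu=\lambda$, then $\lambda$ is a regular limit cardinal, hence inaccessible. In this case choose a countably closed $N$ of size less than $\lambda$, containing the same objects, such that $N\cap\lambda$ is an ordinal above $\kappa$. Either way, $|N|<\lambda$, $\kappa\sub N$, and for each $e\in N\cap E$, either $I_e\sub N$ or $|I_e|>\lambda$.

Given $s$, we define an involution $\pi$ in $V'$. Inside blocks whose heads are in $N$, exchange the points of $\ran(s)\setminus N$ with partners as before. The remaining blocks are disjoint from $N$, and only countably many of them meet $\ran(s)$. There are $\theta$ blocks missing $D$, so uncountably many of these have their heads in $N$. Thus we can assign to each block that misses $N$ and meets $\ran(s)$ its own partner block, which has its head in $N$ and misses $D\cup\ran(s)$. Each partner block has infinitely many points in $N$, and all blocks have size $\aleph_1$ in $V'$. So we can let $\pi$ exchange each such block with its partner, sending head to head and the points of $\ran(s)$ into $N$. All other points are fixed.

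Again $\pi$ fixes $N\cap D$ pointwise, and $t=\pi\circ s$ takes its values in $N$. The collapse adds no $\omega$-sequences, so $t\in V$ and hence $t\in N$. We obtain \eqref{eq:t} in $V$ for some countable $A\in N$. Transfer it to $V'$, apply the symmetry lemma there to get \eqref{eq:s}, and transfer back to $V$. Thus the $\dot B_\xi$ with $\xi\in N$ are forced to cover $\R$, and $\lambda\notin\bspec$ in $V^\PP$.
\end{proof}

Our construction depends on the regularity of $\min(C)$, which is the length of the iteration. It therefore does not address the following question, special cases of which are asked in \cite{Brian,FS}.

\begin{question}
Which sets of cardinals with a singular minimum can be forced to equal $\cspec$?
\end{question}

\end{document}
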